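\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\new}{\mathrm{new}}

\title{Large Hecke fields from congruences modulo the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d_{k,N}$ be the largest degree of the Hecke field of a newform in $S_k(\Gamma_0(N))$. For even $k\ge4$ we prove that $d_{k,N}\gg_k\log N$ for every prime $N>k$. The best bound known for all primes was $\log\log N$. We also prove that, at every large prime level, a proportion at least $\frac{k-2}{2k-2}-o(1)$ of the newforms have a Hecke field of degree $\gg_k\log N/\log\log N$. Both results extend to square-free levels, in terms of the largest prime factor of the level.
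\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be even, let $N$ be square-free, and let $H_k(N)$ be the set of normalized newforms $f=\sum a_f(n)e^{2\pi inz}$ in $S_k(\Gamma_0(N))$. The group $\Gal(\overline\Q/\Q)$ permutes $H_k(N)$. The orbit of $f$ has $\deg K_f$ elements, where
\[K_f:=\Q(a_f(n):n\ge1)\]
is the Hecke field, and the orbits correspond to the simple Hecke submodules of $S_k(\Gamma_0(N);\Q)^{\new}$. The largest of these submodules thus has dimension
\[d_{k,N}:=\max_{f\in H_k(N)}\deg K_f.\]

The Atkin--Lehner signs are constant on each orbit. Maeda's conjecture \cite{HM97} and its extension by Tsaknias \cite{Tsa14} predict that there is essentially no other constraint. This suggests the following, which is stated for large $k$ in \cite[Conjecture 1]{BPR18}.

\begin{conjecture}\label{conj}
For fixed $k$ and $\varepsilon>0$, one has $d_{k,N}\gg_{k,\varepsilon}N^{1-\varepsilon}$ as $N\to\infty$ through square-free integers.
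\end{conjecture}

Two methods have been brought to bear on this problem. The first rests on the equidistribution of $a_f(p)$ for a fixed prime $p\nmid N$. Serre \cite{Ser97} used it to show that the forms of bounded degree have density zero, and Royer \cite{Roy00} and Murty--Sinha \cite{MS09} obtained degrees $\gg_{k,p}\sqrt{\log\log N}$. See \cite{SZ22,KMRX26} for recent refinements. Bettin, Perret-Gentil and Radziwi\l\l\ \cite{BPR18} proved
\begin{equation}\label{eq:BPR}
d_{k,N}\gg_k\frac{\log\log N}{\log p_N},
\end{equation}
where $p_N$ is the least prime not dividing $N$. They also explain why their approach should not go beyond $\log N$, even with ideal information on small Hecke eigenvalues.

The second method uses congruences and goes back to Mazur \cite{Maz77}. From congruences with dihedral forms, Lipnowski and Schaeffer \cite{LS20} obtained $d_{2,N}\gg\log\log N$ for primes $N\equiv7\pmod8$. From congruences with Eisenstein series, Billerey and Menares \cite{BM16} obtained $d_{k,N}\gg_k\log N$ on a set of primes of lower density at least $3/4$, a density that was increased in \cite{KKMS21}. The Eisenstein argument needs a number such as $N-1$ to have a large prime factor, and it only exhibits one large orbit. To our knowledge, nothing beyond the order $\log\log N$ was known for all prime levels, or for a positive proportion of the newforms of prime level.

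For $k\ge4$ we obtain an exponential improvement in both respects. Write $q_N$ for the largest prime factor of $N$.

\begin{theorem}\label{thm1}
Let $k\ge4$ be even and let $N$ be square-free with $q_N>k$. Then
\[d_{k,N}\ge\frac{\log q_N}{k\log p_N}.\]
In particular, $d_{k,N}\ge\dfrac{\log N}{k\log2}$ for every prime $N>k$.
\end{theorem}

Every square-free $N>1$ satisfies $q_N\gg\log N$, so Theorem \ref{thm1} contains \eqref{eq:BPR} for these weights and levels.

Our main result is that degrees of nearly this size are common. Let $H_{\le k}(N)$ be the union of $H_2(N),H_4(N),\dots,H_k(N)$.

\begin{theorem}\label{thm2}
There is an absolute constant $c>0$ with the following property. Fix an even $k\ge4$ and let $N\to\infty$ through square-free integers. Then the inequality
\begin{equation}\label{eq:large}
\deg K_f>\frac ck\cdot\frac{\log q_N}{\log\log N}
\end{equation}
holds
\begin{enumerate}
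\item[(a)] for a proportion at least $\frac{k-2}{2k-2}-o(1)$ of the forms $f\in H_k(N)$;
\item[(b)] for a proportion at least $1-\frac2k-o(1)$ of the forms $f\in H_{\le k}(N)$.
\end{enumerate}
\end{theorem}

For instance, if $N$ is any large prime, then asymptotically at least a third of the newforms of weight $4$, and at least $99\%$ of those of weight at most $200$, have degree $\gg\log N/\log\log N$. The proof allows $c=10^{-5}$.

In weight $2$, where $d_{2,N}$ is the largest dimension of a simple factor of $J_0(N)^{\new}$, we do not improve on \eqref{eq:BPR}. We can show, however, that if $d_{2,N}$ is small then the higher weights contain orbits far larger than those of Theorem \ref{thm1}.

\begin{theorem}\label{thm3}
Let $k\ge4$ be even. For all square-free $N$ that are large in terms of $k$,
\[d_{2,N}\cdot\log\big(d_{k,N}\log N\big)\gg_k\log q_N.\]
\end{theorem}

Thus, given $0<\theta<1$, every large prime $N$ satisfies either $d_{2,N}\ge(\log N)^{\theta}$ or $\log d_{k,N}\gg_k(\log N)^{1-\theta}$.

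\subsubsection*{A short outline of the proofs}

We work modulo a prime $q$ dividing the level, so that a large modulus is available without factoring $N-1$. In weight $k\ge4$ two kinds of congruences modulo $q$ are forced (Proposition \ref{prop:cong}). First, some newform satisfies $a_f(p)\equiv p^{k/2-1}(1+p)$ for all $p\nmid N$. Taking a norm, as Mazur and Billerey--Menares do, gives Theorem \ref{thm1}. Second, the newforms outnumber their reductions.

At prime level these congruences are known. Calegari and Stein \cite{CS04} met them in studying discriminants of Hecke algebras: they deduce congruences between eigenforms from a dimension count, and they note that the theta operator sends the eigenforms of weight $2$, including the Eisenstein series, to cuspidal eigenforms of weight $4$ modulo $q$. See also Ahlgren--Rouse \cite{AR11}. We give a proof for all square-free levels, based on the quaternionic description of modular forms modulo $q$ in Serre's letters \cite{Ser96}.

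For Theorems \ref{thm2} and \ref{thm3} we show that forms of small degree are rarely congruent modulo a large prime (Proposition \ref{prop:disc}). Take a Galois-stable set of $D$ newforms. Outside a small exceptional set, their Hecke eigenvalues are already linearly independent on the primes up to $(D\log N)^{O(1)}$. This comes from a zero density estimate, in the spirit of the work of Duke--Kowalski \cite{DK00} and Kowalski--Michel \cite{KM02}. The resulting Gram determinant is a nonzero integer of size $(D\log N)^{O(kD)}$, and each congruence within the set contributes a factor $q$ to it. Hence essentially at most one form of small degree lies above each reduction, and Theorem \ref{thm2} follows by counting.

\subsubsection*{Limitations of the method}

Conjecture \ref{conj} remains far away. Proposition \ref{prop:disc} would give a power of $q$ if many forms were congruent to their own conjugates. But the forced congruences within one weight are expected to join forms with opposite Atkin--Lehner signs at $q$ (see \cite{CS04}), and such forms are never conjugate. They are also expected to group the forms in pairs, which is why the proportion in Theorem \ref{thm2}(a) stays below $1/2$. Finally, we use one prime factor of $N$ at a time, so we gain nothing over \eqref{eq:BPR} when $q_N\le(\log N)^{O(1)}$.

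\section{Proof of Theorem \ref{thm1}}\label{sec:cong}

Let $N$ be square-free and let $q\ge5$ be a prime factor of $N$. The letter $p$ always denotes a prime. We view $\overline\Q$ inside $\C$ and fix an embedding $\overline\Q\to\overline\Q_q$. This determines a prime $\qf$ above $q$, with residue field $\overline\F_q$.

To compare different weights we set, for a newform $f$ of weight $k$ and level dividing $N$,
\[b_f(p):=\frac{a_f(p)}{p^{k/2-1}}\qquad(p\nmid N).\]
Since $k$ is even, $b_{f^\sigma}(p)=b_f(p)^\sigma$ for all $\sigma\in\Gal(\overline\Q/\Q)$.

A \emph{system} is a function from the primes $p\nmid N$ to $\overline\F_q$. The \emph{reduction} of $f$ is the system $p\mapsto b_f(p)\bmod\qf$, and $E$ denotes the system $p\mapsto1+p$. For a set $H$ of newforms, $[H]$ is the sum of their reductions in the free abelian group generated by the systems. Inequalities in this group are meant coefficient by coefficient.

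\begin{proposition}\label{prop:cong}
Let $k\ge2$ be even.
\begin{enumerate}
\item[(i)] If $4\le k\le q+1$, then $[H_k(N)]\ge[H_2(N)]+E$.
\item[(ii)] The number of distinct reductions of forms in $H_{\le k}(N)$ is at most
\[\frac k2\Big(|H_2(N)|+2|H_2(N/q)|+1\Big).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=0$ if $N$ has an odd number of prime factors, and $\eta=1$ otherwise. Let $B$ be the definite quaternion algebra over $\Q$ of discriminant $N/q^\eta$, and let $\Oc\subset B$ be an Eichler order of level $q^\eta$. Let $R$ be the ring of integers of the unramified quadratic extension of $\Q_q$, with nontrivial automorphism $a\mapsto a'$ and residue field $\F=R/qR$. We can embed $B_q$ in $M_2(R[1/q])$ so that
\[\Oc_q=\left\{\begin{pmatrix}a&b\\qb'&a'\end{pmatrix}:a,b\in R\right\}\ \text{ if }\eta=0,\qquad
\Oc_q=\begin{pmatrix}\Z_q&\Z_q\\q\Z_q&\Z_q\end{pmatrix}\ \text{ if }\eta=1.\]
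In both cases $\Oc_q^\times$ is upper triangular modulo $q$, so it has the character
\[\psi:\Oc_q^\times\to\F^\times,\qquad\begin{pmatrix}a&*\\ *&d\end{pmatrix}\mapsto a/d\bmod q.\]
Moreover $\varpi=\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$ lies in $B_q^\times$ and normalizes $\Oc_q$. Conjugation by $\varpi$ swaps the diagonal entries, and so takes $\psi$ to $\psi^{-1}$.

Write $\widehat\Oc=\Oc\otimes\widehat\Z$ and $\widehat B=B\otimes\widehat\Z$. For a finitely generated $R$-module $V$ with a linear action of $\Oc_q^\times$, let
\[\Mc(V):=\big\{\phi:B^\times\backslash\widehat B^\times\to V\ :\ \phi(xu)=u_q^{-1}\phi(x)\text{ for all }u\in\widehat\Oc^\times\big\}.\]
The Hecke operators $T_p$, $p\nmid N$, act on $\Mc(V)$ by sums of right translations at $p$. They commute with each other and are functorial in $V$. If $x_1,\dots,x_h$ represent $B^\times\backslash\widehat B^\times/\widehat\Oc^\times$, then
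\begin{equation}\label{eq:inv}
\Mc(V)\cong\bigoplus_{i=1}^hV^{\Gamma_i},\qquad\Gamma_i=x_i^{-1}B^\times x_i\cap\widehat\Oc^\times.
\end{equation}
Each $\Gamma_i$ is isomorphic to the unit group of an order of $B$, so $|\Gamma_i|$ divides $24$. As $q\ge5$, the functor $\Mc$ is exact. In particular $\Mc(V/qV)=\Mc(V)/q\Mc(V)$.

If $X$ is a finite-dimensional $\F$-vector space with commuting operators $T_p$, let $[X]$ be the sum of the systems of eigenvalues on $X\otimes\overline\F_q$, with algebraic multiplicities. This is additive in exact sequences. If $L$ is a free $R$-module of finite rank with commuting operators $T_p$, then $[L/qL]$ is the sum of the reductions of the systems of eigenvalues on $L\otimes\overline\Q_q$. Indeed, the $T_p$ can be simultaneously triangularized over the integers of a finite extension of $\Q_q$.

Now put $m=k/2-1$ and
\[W_m:=\Sym^{2m}(R^2)\otimes{\det}^{-m},\qquad\overline W_m:=W_m/qW_m.\]
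We compute $[\Mc(\overline W_m)]$ in two ways.

Replacing $\phi(x)$ by $x_q\phi(x)$ identifies $\Mc(W_m)\otimes\overline\Q_q$ with the usual space of automorphic forms on $B^\times$ of weight $k$, level $\Oc$ and trivial central character. By the theorem of Eichler and Jacquet--Langlands \cite{Eic73,JL70}, this space, taken modulo the constants when $m=0$, corresponds to the subspace of $S_k(\Gamma_0(N))$ that is new at all primes dividing the discriminant of $B$. Since the central character is trivial, $T_p$ corresponds to $p^{1-k/2}$ times the classical operator. On the constants it acts by $1+p$. Hence
\begin{equation}\label{eq:JL}
[\Mc(\overline W_m)]=[H_k(N)]+2\eta\,[H_k(N/q)]+\delta_{m=0}\,E.
\end{equation}

On the other hand, $\overline W_m$ has an $\Oc_q^\times$-stable filtration whose quotients are the characters $\psi^j$, $-m\le j\le m$. Right translation by $\varpi$ is an isomorphism $\Mc(\psi^j)\to\Mc(\psi^{-j})$ that commutes with the $T_p$. By exactness,
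\begin{equation}\label{eq:filt}
[\Mc(\overline W_m)]=[\Mc(\psi^0)]+2\sum_{j=1}^m[\Mc(\psi^j)].
\end{equation}

Applying \eqref{eq:JL} and \eqref{eq:filt} in each even weight up to $k$, we see that the reduction of any form in $H_{\le k}(N)$ occurs in one of the $k/2$ spaces $\Mc(\psi^j)$, $0\le j\le m$. By \eqref{eq:inv}, each of these has dimension at most $h$. By \eqref{eq:JL} in weight $2$,
\[h=\dim\Mc(\psi^0)=|H_2(N)|+2\eta|H_2(N/q)|+1.\]
This proves (ii).

For (i), assume $2\le 2m\le q-1$. We claim that
\begin{equation}\label{eq:old}
[\Mc(\psi^m)]\ge\eta\,[H_k(N/q)].
\end{equation}
Only the case $\eta=1$ needs proof. Let $\Oc'\supset\Oc$ be the maximal order with $\Oc'_q=M_2(\Z_q)$, and define $\Mc'$ like $\Mc$, with $\Oc'$ in place of $\Oc$. As in \eqref{eq:JL}, we have $[\Mc'(\overline W_m)]=[H_k(N/q)]$. Let $e_1,e_2$ be the standard basis of $R^2$. Taking the coefficient of $e_2^{2m}$ defines an $\Oc_q^\times$-equivariant surjection $t:\overline W_m\to\psi^{-m}$, and hence a Hecke-equivariant map
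\[\Mc'(\overline W_m)\to\Mc(\psi^{-m}),\qquad\phi\mapsto t\circ\phi.\]
If $t\circ\phi=0$, then the values of $\phi$ span a proper $\GL_2(\F_q)$-stable subspace of $\overline W_m$. Since $2m\le q-1$, this representation is absolutely irreducible, so $\phi=0$. The map is therefore injective, and \eqref{eq:old} follows.

Combining \eqref{eq:JL}, \eqref{eq:filt} and \eqref{eq:old}, we obtain
\[[H_k(N)]\ge[\Mc(\psi^0)]\ge[H_2(N)]+E.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $q=q_N$, which is at least $5$, and $p=p_N$. By Proposition \ref{prop:cong}(i), some $f\in H_k(N)$ has reduction $E$. The algebraic integer
\[\alpha:=p^{k/2-1}(1+p)-a_f(p)\in K_f\]
then lies in $\qf$. The conjugates of $a_f(p)$ are real and, by Deligne \cite{Del74}, at most $2p^{(k-1)/2}$ in absolute value. So every conjugate of $\alpha$ satisfies
\[0<p^{k/2-1}(\sqrt p-1)^2\le\alpha^\sigma\le p^{k/2-1}(\sqrt p+1)^2\le3p^{k/2}\le p^k.\]
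The norm of $\alpha$ from $K_f$ to $\Q$ is thus a positive multiple of $q$ not exceeding $p^{k\deg K_f}$.
\end{proof}

\begin{remark}
For $k=4$ and $N=11$, the two newforms have $a_f(2)=1\pm\sqrt3$, and $\alpha=6-a_f(2)$ has norm $22$.
\end{remark}

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

In this section $k\ge4$ is a fixed even integer, $N$ is square-free and large in terms of $k$, and $q=q_N$. Note that $q\to\infty$ with $N$. We keep the notation of Section \ref{sec:cong}. We will use the dimension formula \cite[Theorem 1]{Mar05} in the form
\begin{equation}\label{eq:dim}
|H_{k'}(M)|=\frac{k'-1}{12}\,\varphi(M)+O\big(2^{\omega(M)}\big)\qquad(k'\ge2\text{ even},\ M\text{ square-free}).
\end{equation}

For $f\in H_{\le k}(N)$ and $p\nmid N$, put $\lambda_f(p):=b_f(p)/\sqrt p\in[-2,2]$. Fix a smooth function $w:\R\to[0,1]$ that is supported in $[1/4,1]$ and equal to $1$ on $[1/2,3/4]$, and set
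\[\beta:=10^{-4}.\]
We first show that, once a few forms are discarded, all the remaining ones are nearly orthogonal over short ranges of primes.

\begin{lemma}\label{lem:orth}
There is a set $\Ec\subset H_{\le k}(N)$ with $|\Ec|\le N^{1/4}$ such that
\[\sum_{p\nmid N}\big(\lambda_f(p)\lambda_g(p)-\delta_{f=g}\big)\,w(p/y)\log p\ll_ky^{1-\beta}\log N\]
for all $f,g\in H_{\le k}(N)\setminus\Ec$ and all $2\le y\le N$.
\end{lemma}

\begin{proof}
Let $\pi_f$ be the unitary cuspidal representation attached to $f\in H_{\le k}(N)$. At each prime it is either unramified or an unramified twist of the Steinberg representation. If a Dirichlet character $\chi$ is ramified at $p$, then $p^2$ divides the conductor of $\pi_f\otimes\chi$. Hence no $\pi_f$ is dihedral, and no two distinct $\pi_f$ are twists of each other. By Gelbart--Jacquet \cite{GJ78} and Ramakrishnan \cite[Theorem M]{Ram00},
\[\Pi_{f,f}:=\Sym^2\pi_f\qquad\text{and}\qquad\Pi_{f,g}:=\pi_f\boxtimes\pi_g\quad(f\ne g)\]
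are therefore cuspidal automorphic representations of $\GL_3$ and $\GL_4$ respectively. They have trivial central character and conductor $N^2$. Their archimedean $L$-factors are products of factors $\Gamma_\R(s+\mu)$ with integers $0\le\mu\le k$, and their local roots at all primes have modulus at most $1$. Writing $-\frac{L'}{L}(s,\Pi_{f,g})=\sum_n\Lambda_{f,g}(n)n^{-s}$, we have
\begin{equation}\label{eq:coeff}
|\Lambda_{f,g}(n)|\le4\Lambda(n),\qquad\Lambda_{f,g}(p)=\big(\lambda_f(p)\lambda_g(p)-\delta_{f=g}\big)\log p\quad(p\nmid N).
\end{equation}

The representation $\Pi_{f,g}$ determines the set $\{f,g\}$. For $f=g$ this holds because $\Sym^2\pi_f$ determines $\pi_f$ up to twist \cite[Theorem 4.1.2]{Ram00}. For $f\ne g$ we use that
\[\wedge^2(X\otimes Y)\cong\Sym^2X\oplus\Sym^2Y\qquad\text{for }X,Y\in\SL_2(\C).\]
Applied to Satake parameters, this shows that $\Pi_{f,g}$ determines the isobaric sum $\Pi_{f,f}\boxplus\Pi_{g,g}$ at all $p\nmid N$. By Jacquet--Shalika \cite[Theorem 4.4]{JS81} it then determines the two cuspidal summands, and hence $\{f,g\}$.

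Let $N_\Pi(\sigma,T)$ count the zeros $\rho$ of $L(s,\Pi)$ with $\operatorname{Re}\rho\ge\sigma$ and $|\operatorname{Im}\rho|\le T$. We use the following case of a theorem of Humphries and Thorner \cite[Theorem 1.1]{HT24}. If $\mathcal F$ is a set of cuspidal automorphic representations of $\GL_n$ over $\Q$ with trivial central character and analytic conductor at most $Q$, then for $0\le\sigma\le1$, $T\ge1$ and $\varepsilon>0$,
\[\sum_{\Pi\in\mathcal F}N_\Pi(\sigma,T)\ll_{n,\varepsilon}\Big(|\mathcal F|^4(QT)^{6.15n^2}\Big)^{1-\sigma+\varepsilon}.\]
Apply this to the $\Pi_{f,f}$ and to the $\Pi_{f,g}$ with $f\neq g$, taking $Q=N^4$, $T=N$ and $1-\sigma=\varepsilon=\beta$. Since $n\le4$ and $|\mathcal F|\ll_kN^2$, the right-hand side is $\ll_kN^{1000\beta}=N^{1/10}$. So only $O_k(N^{1/10})$ sets $\{f,g\}$ have $N_{\Pi_{f,g}}(1-\beta,N)>0$. Let $\Ec$ be their union. Then $|\Ec|\le N^{1/4}$ for large $N$.

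Now let $f,g\notin\Ec$. The Mellin transform $\widetilde w$ is entire, and $\widetilde w(s)\ll(1+|s|)^{-3}$ for $-1\le\operatorname{Re}s\le2$. By the functional equation, $\frac{L'}{L}(s,\Pi_{f,g})\ll_k\log(N(2+|s|))$ on the line $\operatorname{Re}s=-1/4$. Mellin inversion and a shift to this line give the explicit formula
\[\sum_n\Lambda_{f,g}(n)w(n/y)=-\sum_\rho\widetilde w(\rho)y^\rho+O_k(\log N),\]
where $\rho$ runs over the zeros of $L(s,\Pi_{f,g})$ with $0\le\operatorname{Re}\rho\le1$. For every real $\tau$, there are $O_k(\log(N(2+|\tau|)))$ such zeros with $|\operatorname{Im}\rho-\tau|\le1$ \cite[Proposition 5.7]{IK04}. The zeros with $|\operatorname{Im}\rho|\le N$ have real part less than $1-\beta$, so they contribute $O_k(y^{1-\beta}\log N)$. The others contribute $O_k(yN^{-2}\log N)=O_k(1)$. Finally, by \eqref{eq:coeff}, the proper prime powers and the primes dividing $N$ contribute $O(\sqrt y+\log N)$ to the left-hand side.
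\end{proof}

Near-orthogonality limits the number of congruences inside a Galois-stable set of newforms.

\begin{proposition}\label{prop:disc}
Let $S\subset H_{\le k}(N)\setminus\Ec$ be a Galois-stable set of $D\ge1$ newforms, and let $r\ge0$ be an integer. If the forms in $S$ have at most $D-r$ distinct reductions, then
\[r\log q\le\frac{2k}{\beta}\,D\log(D\log N).\]
\end{proposition}

\begin{proof}
Put $y:=(D\log^2N)^{1/\beta}$. It suffices to show that $r\log q\le kD\log y$. This is clear if $y>N$, because $r\le D$ and $q\le N$. So assume $y\le N$, and consider the matrix
\[G:=\Big(\sum_{p\nmid N}\lambda_f(p)\lambda_g(p)\,w(p/y)\log p\Big)_{f,g\in S}.\]
By Lemma \ref{lem:orth} and the choice of $y$,
\[G_{f,g}=\delta_{f=g}\sum_{p\nmid N}w(p/y)\log p+O_k\Big(\frac{y}{D\log N}\Big).\]
Since $y\ge\log^2N$, the prime number theorem shows that the sum on the right is at least $y/5$. For large $N$ the matrix $G$ is thus strictly diagonally dominant, and so invertible. Consequently the $D$ vectors $(\lambda_f(p))_{p\le y,\,p\nmid N}$ are linearly independent. We can therefore choose primes $p_1,\dots,p_D\le y$, not dividing $N$, for which the matrix
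\[A:=\Big(p_i^{(k-1)/2}\lambda_f(p_i)\Big)_{f\in S,\ i\le D}=\Big(p_i^{k/2-1}b_f(p_i)\Big)_{f\in S,\ i\le D}\]
is invertible.

If $f$ has weight $k'\le k$, the entries in its row are $p_i^{(k-k')/2}a_f(p_i)$. These are real algebraic integers, and $\Gal(\overline\Q/\Q)$ permutes the rows of $A$. Hence $A^{\mathsf T}A$ has entries in $\Z$ and positive determinant.

Modulo $\qf$, the matrix $A$ has at most $D-r$ distinct rows. So $A^{\mathsf T}A$ has rank at most $D-r$ modulo $q$, and its Smith normal form shows that $q^r$ divides its determinant. By Hadamard's inequality and $|\lambda_f(p_i)|\le2$,
\[q^r\le(\det A)^2\le\big(4Dy^{k-1}\big)^D\le y^{kD}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $c=\beta/10$ and let $d$ be the right-hand side of \eqref{eq:large}, so that $2d\le\log N$. Call $f\in H_{\le k}(N)$ \emph{small} if $\deg K_f\le d$. At most $d|\Ec|\le N^{1/4}\log N$ small forms have a conjugate in $\Ec$.

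We claim that the other small forms have pairwise distinct reductions. Suppose that two of them, $f\ne g$, have the same reduction, and let $S$ be the union of their Galois orbits. Then $S$ avoids $\Ec$ and $|S|\le2d$. Proposition \ref{prop:disc} with $r=1$ gives
\[\log q\le\frac{2k}{\beta}\cdot2d\cdot2\log\log N=\frac45\log q,\]
which is absurd.

By Proposition \ref{prop:cong}(ii) and \eqref{eq:dim}, the number of small forms is therefore at most
\[\frac k2\Big(|H_2(N)|+2|H_2(N/q)|+1\Big)+N^{1/4}\log N=\Big(\frac k{24}+o(1)\Big)\varphi(N).\]
On the other hand, \eqref{eq:dim} gives
\[|H_k(N)|\sim\frac{k-1}{12}\,\varphi(N),\qquad|H_{\le k}(N)|\sim\frac{k^2}{48}\,\varphi(N).\]
So the small forms make up a proportion at most $\frac{k}{2k-2}+o(1)$ of the first set, and at most $\frac2k+o(1)$ of the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{eq:dim}, both $d_{2,N}$ and $d_{k,N}$ are at least $1$. We may assume that $d_{2,N}\le\log N$ and $d_{k,N}\le N^{1/4}$, since otherwise the theorem is immediate. Then at most $N^{1/4}|\Ec|\le N^{1/2}$ forms in $H_2(N)\cup H_k(N)$ have a conjugate in $\Ec$.

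By Proposition \ref{prop:cong}(i), there is an injection $\iota:H_2(N)\to H_k(N)$ that preserves reductions. Call $g\in H_k(N)$ \emph{linked} if $g=\iota(f)$ for some $f$, and neither $f$ nor $g$ has a conjugate in $\Ec$. By \eqref{eq:dim}, the number of linked forms is at least
\[|H_2(N)|-N^{1/2}\ge|H_k(N)|/k.\]
Hence some Galois orbit $\Omega\subset H_k(N)$ contains $r\ge|\Omega|/k$ linked forms, say $\iota(f_1),\dots,\iota(f_r)$.

Let $S$ be the union of $\Omega$ and the orbits of $f_1,\dots,f_r$. This set is Galois-stable and avoids $\Ec$, and its size $D$ satisfies
\[D\le r(k+d_{2,N})\le d_{k,N}(k+\log N).\]
Removing $f_1,\dots,f_r$ from $S$ does not change the set of reductions, so there are at most $D-r$ of them. Proposition \ref{prop:disc} now yields
\[\log q\le\frac{2k}{\beta}(k+d_{2,N})\log(D\log N)\ll_kd_{2,N}\log\big(d_{k,N}\log N\big).\qedhere\]
\end{proof}

\end{document}
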